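\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mtp}{\mathrm{MTP}_{2}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cd}{\,|\,}
\newcommand{\cip}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\dep}{\mathrel{\perp\!\!\!\not\perp}}
\newcommand{\tr}[3]{\langle #1,#2\cd #3\rangle}

\title{The independence models of totally positive distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

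\begin{document}
\maketitle

\begin{abstract}
We characterize the independence models of distributions that are multivariate totally positive of order two ($\mtp$), with no condition on the support. They are exactly the upward-stable semigraphoids that satisfy strong contraction and in which marginal dependence is transitive. This corrects and completes a theorem of Fallat et al.: contrary to what is stated there, a strictly positive $\mtp$ distribution need be neither singleton-transitive nor faithful to its concentration graph. We then determine the graphs for which faithfulness does follow from total positivity, both for graphoids and for strictly positive distributions. Finally, we show that the model of a strictly positive $\mtp$ distribution is an intersection of graph separation models, that every such intersection arises after conditioning on one variable, and that the strictly positive models have no finite axiomatization.
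\end{abstract}

\noindent{\small\emph{MSC:} Primary 60E15, 62H22; secondary 05C75.\\
\emph{Keywords:} Concentration graph, conditional independence, context-specific independence, faithfulness, positive dependence, semigraphoid.}

\section{Introduction}\label{sec:intro}

This paper determines which patterns of conditional independence are compatible with total positivity. A density $f$ on a product of subsets of the real line is \emph{multivariate totally positive of order two} ($\mtp$) if
\begin{equation}\label{eq:mtp}
f(x)f(y)\;\le\; f(x\wedge y)f(x\vee y)\qquad\text{for all }x,y,
\end{equation}
with minimum and maximum taken in each coordinate. The condition goes back to Sarkar~\cite{Sarkar} and to Fortuin, Kasteleyn and Ginibre~\cite{FKG}, and its general theory was developed by Karlin and Rinott~\cite{KR}. Ferromagnetic Ising models are the standard example.

Total positivity interacts strongly with independence. By results of Lebowitz~\cite{Leb} and Newman~\cite{Newman}, uncorrelated subvectors of an $\mtp$ vector are independent. Slawski and Hein~\cite{SH} proved that Gaussian $\mtp$ distributions are faithful to their concentration graphs. The general case was taken up by Fallat, Lauritzen, Sadeghi, Uhler, Wermuth and Zwiernik~\cite{F}. Their Theorem~5.3 states that the independence model of an $\mtp$ distribution is a semigraphoid which is compositional, upward-stable and singleton-transitive. Their Theorem~6.1 deduces faithfulness whenever the model is a graphoid. These results are quoted, for example, in \cite{Sadeghi,REZ,CM}. Later work has treated estimation in binary models~\cite{LUZ} and factorization on lattice supports~\cite{KS}.

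It is natural to ask whether this list of properties is complete. As it turns out, it must first be shortened. We give a strictly positive $\mtp$ distribution of four binary variables which is not singleton-transitive and not faithful, so that Theorems~5.3 and~6.1 of \cite{F} do not hold as stated. We have not seen this noted before. The cause is context-specific independence in the sense of \cite{Bou}. That such independences interfere with transitivity properties was observed, in another setting, by Pe\~na et al.~\cite{Pena}.

Our main result, Theorem~\ref{thm:main}, replaces the list by one that is both necessary and sufficient. Singleton-transitivity is retained only for the empty conditioning set, and the rule of strong contraction is added. The closest earlier work on the combinatorial side concerns upward-stable models without any positive dependence. These were studied by Mat\'u\v{s}~\cite{Matus}, and by Niepert, Van Gucht and Gyssens~\cite{NVG,NVG2}, who used strong contraction to axiomatize them and represented them by families of sets. We use their representation. What we add is the identification of the families that come from $\mtp$ distributions: they are those whose maximal members are disjoint.

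The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} collects the known facts that we need. The counterexamples are in Section~\ref{sec:examples} and the characterization is in Section~\ref{sec:models}. Section~\ref{sec:faith} gives a criterion for faithfulness, recovers faithfulness for pairwise interaction models and for analytic densities, and shows in Theorem~\ref{thm:graphoid} that Theorem~6.1 of \cite{F} is valid for exactly those graphs whose components are paths or complete. Section~\ref{sec:positive} is devoted to strictly positive distributions. There Theorem~\ref{thm:posfaith} identifies the much larger class of graphs that force faithfulness, and Theorem~\ref{thm:intersect} shows that the model is always an intersection of graph models. Theorem~\ref{thm:nofinite} shows that no finite list of axioms can do for strictly positive distributions what Theorem~\ref{thm:main} does in general. Section~\ref{sec:discussion} contains some closing remarks.

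\section{Preliminaries and notation}\label{sec:prelim}

We work in the setting of \cite{F}. The set $V$ is finite, and $X=(X_v)_{v\in V}$ takes values in $\cX=\prod_v\cX_v$, where each $\cX_v\subseteq\R$ is a finite set or an open interval. Its distribution $P$ has a density $f$ with respect to $\mu=\otimes_v\mu_v$, where $\mu_v$ is counting measure or Lebesgue measure, respectively. We call $P$ an $\mtp$ distribution if $f$ can be chosen to satisfy \eqref{eq:mtp}, and a \emph{strictly positive} one if moreover $f>0$ on $\cX$.

For $C\subseteq V$, a \emph{context} is a point $x_C$ at which the marginal density $f_C$ is positive and finite. We write $P^{x_C}$ for the distribution of $X_{V\setminus C}$ with density $f(x_C,\cdot)/f_C(x_C)$; for $C=\varnothing$ this is $P$. If $P$ is $\mtp$, then clearly so is $P^{x_C}$. For disjoint $A,B,C$, the relation $A\cip B\cd C$ means that $X_A$ and $X_B$ are independent under $P^{x_C}$ for almost every $x_C$ with respect to the law of $X_C$. Independence can be tested on countably many rectangles, so the sets of contexts used below are measurable. We often write $v$ for $\{v\}$.

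An \emph{independence model} $\cJ$ over $V$ is a set of triples $\tr ABC$ of disjoint subsets of $V$ that includes the \emph{trivial} triples, those with $A$ or $B$ empty. The model $\cJ(P)$ consists of the triples with $A\cip B\cd C$. Writing $A\perp B\cd C$ for $\tr ABC\in\cJ$, we consider the following properties, numbered as in \cite{F}.
\begin{enumerate}[({S}1)]
\item $A\perp B\cd C$ implies $B\perp A\cd C$ (\emph{symmetry});
\item $A\perp B\cup D\cd C$ implies $A\perp B\cd C$ (\emph{decomposition});
\item $A\perp B\cup D\cd C$ implies $A\perp B\cd C\cup D$ (\emph{weak union});
\item $A\perp B\cd C\cup D$ and $A\perp D\cd C$ imply $A\perp B\cup D\cd C$ (\emph{contraction});
\item $A\perp B\cd C\cup D$ and $A\perp D\cd C\cup B$ imply $A\perp B\cup D\cd C$ (\emph{intersection});
\item $A\perp B\cd C$ and $A\perp D\cd C$ imply $A\perp B\cup D\cd C$ (\emph{composition});
\item $u\perp v\cd C$ and $u\perp v\cd C\cup w$ imply $u\perp w\cd C$ or $v\perp w\cd C$ (\emph{singleton-transitivity});
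\item $A\perp B\cd C$ implies $A\perp B\cd C\cup D$ (\emph{upward-stability}).
\end{enumerate}
In each line the sets and singletons involved are disjoint. A \emph{semigraphoid} satisfies (S1)--(S4), and a \emph{graphoid} also satisfies (S5). Note that (S4) and (S8) together give (S6).

Graphs are simple and undirected. A \emph{clique} is a maximal complete set of vertices. A path is \emph{induced} if only its consecutive vertices are adjacent. The model $\cJ(G)$ consists of the triples $\tr ABC$ such that every path in $G$ from $A$ to $B$ meets $C$. The \emph{concentration graph} $G(P)$ has an edge $uv$ exactly when $u\dep v\cd V\setminus\{u,v\}$. We call $P$ \emph{faithful} if $\cJ(P)=\cJ(G(P))$. If $\cJ(P)$ is a graphoid, then the global Markov property
\begin{equation}\label{eq:markov}
\cJ(G(P))\subseteq\cJ(P)
\end{equation}
holds, and strictly positive distributions induce graphoids; see \cite[Theorem~3.7 and Proposition~3.1]{Lau}. For $\mtp$ densities that are not continuous, the last fact also follows from Lemma~\ref{lem:grid} below.

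\section{Basic properties and blocks}\label{sec:basic}

We shall use four classical facts.

\begin{prop}\label{prop:known}
Let $X$ have an $\mtp$ distribution.
\begin{enumerate}[(i)]
\item $X$ is associated: $\cov\{\phi(X),\psi(X)\}\ge0$ for all bounded non-decreasing $\phi,\psi$.
\item For $w\in V$ and bounded non-decreasing $\phi$, the expectation of $\phi(X_{V\setminus w})$ under $P^{x_w}$ is a non-decreasing function of the context $x_w$.
\end{enumerate}
Furthermore:
\begin{enumerate}[(i)]
\addtocounter{enumi}{2}
\item If $Y$ is associated and square integrable, $A$ and $B$ are disjoint, and $\cov(Y_u,Y_v)=0$ for all $u\in A$, $v\in B$, then $Y_A$ and $Y_B$ are independent.
\item A strictly positive function satisfies \eqref{eq:mtp} if it does so whenever $x$ and $y$ differ in two coordinates.
\end{enumerate}
\end{prop}

For (i) and (ii) see \cite{Sarkar} and \cite[Section~4]{KR}, for (iii) see \cite[Corollary~3]{Newman}, and for (iv) see \cite[Proposition~2.1]{KR}.

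The next lemma is essentially Theorem~5.5 of \cite{F}. As it is derived there from Theorem~5.3, we give a proof, which uses the same covariance decomposition.

\begin{lem}\label{lem:blocks}
Let $P$ be $\mtp$. The relation ``$u=v$ or $u\dep v$'' is an equivalence relation on $V$, whose classes we call the \emph{blocks} of $P$. If $U$ is a union of blocks, then $U\cip V\setminus U$. In particular, $A\cip B$ if and only if no block meets both $A$ and $B$.
\end{lem}

\begin{proof}
Let $u,v,w$ be distinct with $u\dep w$ and $v\dep w$. There are indicators $Y_u=\mathbf 1\{X_u>a\}$ and $Y_v=\mathbf 1\{X_v>b\}$ such that neither $\alpha(X_w)=\E(Y_u\cd X_w)$ nor $\beta(X_w)=\E(Y_v\cd X_w)$ is almost surely constant. By Proposition~\ref{prop:known}(ii), $\alpha$ and $\beta$ are non-decreasing. If $T,T'$ are independent copies of $X_w$, then
\[
\cov(Y_u,Y_v)=\E\cov(Y_u,Y_v\cd X_w)+\tfrac12\,\E\big[\{\alpha(T)-\alpha(T')\}\{\beta(T)-\beta(T')\}\big].
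\]
The first term is non-negative by Proposition~\ref{prop:known}(i), applied to $P^{x_w}$. The integrand of the second is non-negative as well. Choose sets $\{\alpha>s\}$ and $\{\beta>t\}$ with probabilities strictly between $0$ and $1$. They are nested, and the integrand is positive when $T$ lies in the smaller set and $T'$ outside the larger. Hence $\cov(Y_u,Y_v)>0$ and $u\dep v$, which proves transitivity.

The vector $(\arctan X_v)_{v\in V}$ is bounded and associated, and its covariances between $U$ and $V\setminus U$ vanish. Proposition~\ref{prop:known}(iii) therefore gives $U\cip V\setminus U$.
\end{proof}

\section{Examples of unfaithful $\mtp$ distributions}\label{sec:examples}

Lemma~\ref{lem:blocks} applies in every context. Thus, if $u\cip v\cd C$, then in almost every context $x_C$ one of $X_u$ and $X_v$ is independent of $X_w$. Which of the two it is may depend on $x_C$. For this reason singleton-transitivity cannot be reduced to the case $C=\varnothing$, as is done in the proof of \cite[Theorem~5.3]{F}.

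\begin{ex}\label{ex:binary}
On $\{0,1\}^4$ let
\[
p(x)=\frac1{20}\,2^{\,(1-x_1)(1-x_3)(1-x_4)\,+\,x_2x_3x_4}.
\]
Both terms in the exponent have non-negative mixed second differences, so $p$ is $\mtp$ by Proposition~\ref{prop:known}(iv). Given $X_4=0$, the variable $X_2$ is independent of $(X_1,X_3)$, and this pair has odds ratio $2$. Given $X_4=1$, the variable $X_1$ is independent of $(X_2,X_3)$, and this pair has odds ratio $2$. Therefore
\[
1\cip 2\cd 4,\qquad 1\cip2\cd\{3,4\},\qquad 1\dep3\cd4,\qquad 2\dep3\cd4,
\]
and (S7) fails. The model is a graphoid since $p>0$. The concentration graph contains the edges $13$ and $23$, so $4$ does not separate $1$ from $2$, and the distribution is not faithful.\qed
\end{ex}

By Lemma~\ref{lem:blocks}, (S7) cannot fail with fewer than four variables. Smoothness does not prevent the failure.

\begin{ex}\label{ex:smooth}
Let $\varphi(t)=e^{-1/t}$ for $t>0$ and $\varphi(t)=0$ otherwise. On $\R^4$ let
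\[
f(x)\propto\exp\big\{-\tfrac12\|x\|^2+\varphi(-x_1)\varphi(-x_3)\varphi(-x_4)+\varphi(x_2)\varphi(x_3)\varphi(x_4)\big\}.
\]
This density is positive and infinitely differentiable. It is $\mtp$ because the mixed second derivatives of $\log f$ are non-negative. The second product vanishes for $x_4<0$ and the first for $x_4>0$, so all conclusions of Example~\ref{ex:binary} hold here too.\qed
\end{ex}

\section{Independence models and total positivity}\label{sec:models}

By a \emph{family} we mean a collection $\cW$ of subsets of $V$, each with at least two elements. A set $W$ \emph{links} the triple $\tr ABC$ if it meets $A$, meets $B$, and is disjoint from $C$. Let
\[
\cJ(\cW)=\big\{\tr ABC:\text{no member of $\cW$ links }\tr ABC\big\}.
\]
For instance, $\cJ(G)$ is obtained from the family of connected vertex sets of $G$ of size at least two. To an $\mtp$ distribution $P$ we attach the family $\cW(P)$ of all $W$ with $|W|\ge2$ such that the contexts $x_{V\setminus W}$ in which $P^{x_{V\setminus W}}$ has a single block have positive probability.

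\begin{prop}\label{prop:family}
If $P$ is $\mtp$, then $\cJ(P)=\cJ(\cW(P))$. The maximal members of $\cW(P)$ are the blocks of $P$ with at least two elements, and the two-element members are the edges of $G(P)$.
\end{prop}

\begin{proof}
For disjoint $W$ and $C$ write $R=V\setminus(W\cup C)$. Suppose that $|W|\ge2$ and that $W$ is a block of $P^{x_C}$ for a set of contexts of positive probability. In such a context $X_W$ is independent of $X_R$ by Lemma~\ref{lem:blocks}, so further conditioning on $X_R$ almost surely leaves the law of $X_W$ unchanged. Hence $W\in\cW(P)$.

If $A\dep B\cd C$, then by Lemma~\ref{lem:blocks} some block of $P^{x_C}$ meets both $A$ and $B$, for a set of contexts of positive probability. There are only finitely many candidates for this block, so one of them occurs with positive probability. It belongs to $\cW(P)$ and links $\tr ABC$.

Now let $A\cip B\cd C$, and let $W$ link $\tr ABC$. For almost every $x_C$, Lemma~\ref{lem:blocks} gives a partition $V\setminus C=A'\cup B'$ with $A\subseteq A'$ and $B\subseteq B'$ such that $f(x_C,\cdot)$ is almost everywhere a product of a function of $x_{A'}$ and a function of $x_{B'}$. By Fubini's theorem, for almost every $x_R$ the function $f(x_C,x_R,\cdot)$ factorizes in the same sense over the non-empty sets $W\cap A'$ and $W\cap B'$. So $P^{x_{V\setminus W}}$ almost surely has more than one block, and $W\notin\cW(P)$. This proves $\cJ(P)=\cJ(\cW(P))$.

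It follows that any two elements of a member of $\cW(P)$ are marginally dependent, so each member lies in a block of $P$. The blocks with at least two elements are themselves members, by the first paragraph with $C=\varnothing$. Finally, only $\{u,v\}$ can link $\tr uv{V\setminus\{u,v\}}$.
\end{proof}

To state the characterization we need two more properties, in which $a,b,u,v,w$ denote distinct elements outside $C$.
\begin{enumerate}[({S}1)]
\addtocounter{enumi}{8}
\item $a\perp b\cd C$, $\;u\perp v\cd C\cup a$ and $u\perp v\cd C\cup b$ imply $u\perp v\cd C$ (\emph{strong contraction});
\item $u\perp v\cd\varnothing$ implies $u\perp w\cd\varnothing$ or $v\perp w\cd\varnothing$ (\emph{marginal transitivity}).
\end{enumerate}
Property (S9) is the singleton case of the rule of the same name in \cite{NVG}.

\begin{thm}\label{thm:main}
For an independence model $\cJ$ over $V$ the following are equivalent.
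\begin{enumerate}[(i)]
\item $\cJ=\cJ(P)$ for an $\mtp$ distribution $P$.
\item $\cJ=\cJ(P)$ for an $\mtp$ distribution $P$ with finite state spaces.
\item $\cJ=\cJ(\cW)$ for a family $\cW$ whose maximal members are pairwise disjoint.
\item $\cJ$ is an upward-stable semigraphoid satisfying strong contraction and marginal transitivity.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{prop:family}.

\emph{(iii) implies (ii).} Let $K$ be a maximal member of $\cW$, and let $W_1,\dots,W_m$ be the members contained in $K$, including $K$ itself. Take $T$ uniform on $\{1,\dots,m\}$ and, independently, $Z$ uniform on $\{0,1\}$. Put
\[
X_v=2T+Z\,\mathbf 1\{v\in W_T\},\qquad v\in K.
\]
Any two possible values $x,y$ of $X_K$ are comparable, so that $\{x\wedge y,x\vee y\}=\{x,y\}$. Hence $X_K$ is $\mtp$. Carry out this construction independently for each maximal member, and let the remaining variables be independent fair bits. The joint distribution $P$ is $\mtp$, being a product of $\mtp$ distributions.

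By Proposition~\ref{prop:family}, both $\cJ(P)$ and $\cJ(\cW)$ are given by families, so it suffices to compare them on triples $\tr uvC$. Unless $u$ and $v$ lie in the same maximal member $K$, such a triple belongs to both. Let $u,v\in K$; then only $C\cap K$ matters. If $C\cap K=\varnothing$, then $K$ links the triple. Also $u\dep v\cd C$, since $X_u$ and $X_v$ each determine $T$ when $m\ge2$, and both equal $2+Z$ when $m=1$. If $C\cap K\ne\varnothing$, then $X_C$ determines $T$, say $T=t$. It determines $Z$ if $W_t$ meets $C$, and otherwise $Z$ remains uniform. Thus $X_u$ and $X_v$ are dependent in this context exactly when $W_t$ links $\tr uvC$. Hence $\cJ(P)=\cJ(\cW)$.

\emph{(iii) implies (iv).} Properties (S1)--(S3) and (S8) are immediate. A set linking $\tr A{B\cup D}C$ links $\tr ADC$ if it meets $D$, and links $\tr AB{C\cup D}$ otherwise. This gives (S4). A set that links $\tr uvC$ but neither $\tr uv{C\cup a}$ nor $\tr uv{C\cup b}$ contains $a$ and $b$, and so links $\tr abC$. This gives (S9). If one member contains $u,w$ and another contains $v,w$, then both lie in the same maximal member, which contains $u$ and $v$. This gives (S10).

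\emph{(iv) implies (iii).} Let $\cW$ consist of the sets $W$ with $|W|\ge2$ such that $\tr ab{V\setminus W}\notin\cJ$ for all distinct $a,b\in W$. We first show that $\cJ=\cJ(\cW)$, by the argument of \cite[Theorem~3.8]{NVG}. Both models satisfy (S1), (S2) and (S6), so again we need only consider triples $\tr uvC$. If a member of $\cW$ links this triple, then it is not in $\cJ$, by (S8).

Conversely, let $\tr uvC\notin\cJ$. Choose a maximal $C'\supseteq C$ avoiding $u,v$ with $\tr uv{C'}\notin\cJ$. We claim that $W=V\setminus C'$, which links $\tr uvC$, belongs to $\cW$. Otherwise $a\perp b\cd C'$ for some pair $\{a,b\}\neq\{u,v\}$ in $W$. If the two pairs overlap, say $a=u$, then $u\perp v\cd C'\cup b$ by maximality, and (S4) and (S2) give $u\perp v\cd C'$. If they are disjoint, then maximality and (S9) give $u\perp v\cd C'$. Both cases contradict the choice of $C'$. Thus $\cJ=\cJ(\cW)$.

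By (S10), the relation ``$u=v$ or $\tr uv\varnothing\notin\cJ$'' is an equivalence relation, and each member of $\cW$ lies in one class. Let $K$ be a class with $|K|\ge2$. Any two distinct $u,v\in K$ lie in a common member of $\cW$. This member is contained in $K$ and so links $\tr uv{V\setminus K}$. Hence $K\in\cW$, and the maximal members of $\cW$ are these disjoint classes.
\end{proof}

In particular, the semigraphoid, composition and upward-stability assertions of \cite[Theorem~5.3]{F} are correct. Nothing remains of transitivity once a single variable has been conditioned on. Indeed, let $\cW$ be any family over a set $U$, and let $c\notin U$. Adding the member $U\cup c$ produces a family as in (iii), and hence an $\mtp$ distribution in which $A\cip B\cd C\cup c$ holds exactly when $\tr ABC\in\cJ(\cW)$. The next example shows that (S9) cannot be omitted from the theorem.

\begin{ex}
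Over $\{a,b,u,v,c\}$, take the trivial triples together with all $\tr abC$ and $\tr uvC$ with $c\in C$, except $\tr uvc$, and close under symmetry. This model is upward-stable. It satisfies (S2)--(S6) and (S10), since none of them has a non-trivial instance whose premises hold. It violates (S9) with $C=\{c\}$.\qed
\end{ex}

\section{Faithfulness of $\mtp$ graphoids}\label{sec:faith}

We now ask when an $\mtp$ distribution is faithful. Call a pair $uv$ \emph{active} at $x\in\cX$ if $X_u$ and $X_v$ are dependent in the context $x_{V\setminus\{u,v\}}$. The edges of $G(P)$ are the pairs that are active with positive probability. In Example~\ref{ex:binary} the edges $13$ and $23$ are never active together.

\begin{prop}\label{prop:criterion}
Let $P$ be $\mtp$, and suppose that $\cJ(P)$ is a graphoid.
\begin{enumerate}[(i)]
\item $P$ is faithful if and only if $\cW(P)$ contains the vertex set of every induced path in $G(P)$ with at least one edge.
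\item If, with positive probability, all edges of $G(P)$ are active at $X$, then $P$ is faithful.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:markov} and Proposition~\ref{prop:family}, each member of $\cW(P)$ is connected in $G(P)$. Hence, if $W$ is the vertex set of an induced path with ends $u\ne v$, then
\begin{equation}\label{eq:ends}
u\dep v\cd V\setminus W\quad\Longleftrightarrow\quad W\in\cW(P).
\end{equation}
This gives necessity in (i). For sufficiency, suppose that $C$ does not separate $A$ from $B$. A shortest path from $A$ to $B$ avoiding $C$ is induced, and its vertex set links $\tr ABC$.

For (ii), let $W$ be the vertex set of an induced path. By Fubini's theorem there is a set of contexts $x_{V\setminus W}$ of positive probability in which every edge of the path is active with positive conditional probability. In such a context every edge of the path is an edge of $G(P^{x_{V\setminus W}})$, and so lies within a block of $P^{x_{V\setminus W}}$ by Proposition~\ref{prop:family}. There is therefore a single block, and $W\in\cW(P)$.
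\end{proof}

This recovers faithfulness for the most common models, among them ferromagnetic Ising models and the Gaussian distributions treated in \cite{SH}.

\begin{cor}\label{cor:analytic}
A strictly positive $\mtp$ distribution is faithful if $\log f$ is a sum of functions of at most two variables, or if all variables are continuous and $\log f$ is real analytic.
\end{cor}

\begin{proof}
In the first case, whether a pair is active does not depend on the context. In the second, for each edge $uv$ the analytic function $\partial_u\partial_v\log f$ is not identically zero. It is therefore non-zero almost everywhere, so $uv$ is almost surely active.
\end{proof}

By Example~\ref{ex:smooth}, analyticity cannot be weakened to infinite differentiability. We next find the exact range of validity of \cite[Theorem~6.1]{F}.

\begin{thm}\label{thm:graphoid}
For a graph $G$ the following are equivalent.
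\begin{enumerate}[(i)]
\item Every $\mtp$ distribution $P$ with $G(P)=G$ whose model is a graphoid is faithful.
\item Every connected component of $G$ is a path or a complete graph.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (ii) and let $P$ be as in (i). We verify the condition of Proposition~\ref{prop:criterion}(i). In a complete component the induced paths are single edges, which belong to $\cW(P)$. Let $v_1,\dots,v_n$, with $n\ge2$, be a path component. It lies in one block of $P$, and this block is a connected member of $\cW(P)$, so it equals the component. Now suppose that $W=\{v_i,\dots,v_j\}\in\cW(P)$ with $j\ge i+2$, and put $C=V\setminus W$. Then $v_i\dep v_j\cd C$, whereas $v_i\cip v_j\cd C\cup v_{j-1}$ by \eqref{eq:markov}. Properties (S5) and (S2) force $v_i\dep v_{j-1}\cd C\cup v_j$, so $W\setminus v_j\in\cW(P)$ by \eqref{eq:ends}. Likewise $W\setminus v_i\in\cW(P)$. By induction all segments with at least two vertices belong to $\cW(P)$.

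Now let $K$ be a component that is neither a path nor complete. We construct a family $\cW$ whose two-element members are the edges of $G$, whose maximal members are the components with at least two vertices, and which has the following property:
\begin{quote}
$(*)$ if $s,t,t'$ are distinct elements of $W\in\cW$, then some member of $\cW$ contained in $W$ contains $s$ and exactly one of $t,t'$.
\end{quote}
By $(*)$, a minimal member linking $\tr A{B\cup D}C$ cannot meet both $B$ and $D$. So it links $\tr AB{C\cup D}$ or $\tr AD{C\cup B}$, and $\cJ(\cW)$ satisfies (S5). Theorem~\ref{thm:main} then provides a distribution as in (i) with model $\cJ(\cW)$, and it remains to arrange that $\cJ(\cW)\neq\cJ(G)$.

In the components other than $K$ we take all connected sets of size at least two. Here $(*)$ is witnessed by a shortest path in $W$ from $s$ to $\{t,t'\}$.

If all degrees in $K$ are at most two, then $K$ is a cycle $v_1,\dots,v_n$ with $n\ge4$. Take all its connected sets of size at least two except $K\setminus v_n$. The shortest path just used cannot have vertex set $K\setminus v_n$, for then $v_n\in\{t,t'\}$ and $s$ would be adjacent to $v_n$. So $(*)$ holds. The triple $\tr{v_1}{v_{n-1}}{v_n}$ lies in $\cJ(\cW)$ but not in $\cJ(G)$.

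Otherwise let $b$ be a vertex of maximum degree in $K$; this degree is at least three. If the neighbours of $b$ were pairwise adjacent, maximality of the degree would make $K$ complete. Hence $b$ has non-adjacent neighbours $a,c$ and a third neighbour $d$. Take a walk traversing every edge of $K$, and replace each occurrence of $b$ by $b,d,b$. Let the members of $\cW$ within $K$ be the vertex sets of the segments of this walk that have at least one edge. Within any segment containing $s,t,t'$, a shortest subsegment containing $s$ and one of $t,t'$ witnesses $(*)$. A segment that stays in $\{a,b,c\}$ and contains $a$ and $c$ would have an occurrence of $b$ flanked by $a$ and $c$, and there is none. Thus $\tr ac{V\setminus\{a,b,c\}}$ lies in $\cJ(\cW)$ but not in $\cJ(G)$.
\end{proof}

\section{Strictly positive distributions}\label{sec:positive}

The distributions built in the proof of Theorem~\ref{thm:main} have very thin supports. In this section we study the further restrictions that strict positivity imposes.

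\subsection{Finite state spaces and interactions}

We first show that continuous variables produce no new models.

\begin{lem}\label{lem:grid}
For every strictly positive $\mtp$ distribution $P$ there is a strictly positive $\mtp$ distribution $Q$ with finite state spaces such that $\cJ(Q)=\cJ(P)$.
\end{lem}

\begin{proof}
Let $h=\log f$. For a partition $(A',B')$ of $V\setminus C$, say that $x_C$ \emph{splits} $(A',B')$ if $h(x_C,\cdot)$ agrees almost everywhere with a sum of a function of $x_{A'}$ and a function of $x_{B'}$. By Fubini's theorem this is equivalent to the vanishing, for almost all $y,z\in\cX_{V\setminus C}$, of
\begin{equation}\label{eq:cross}
h(x_C,y)+h(x_C,z)-h(x_C,y_{A'},z_{B'})-h(x_C,z_{A'},y_{B'}).
\end{equation}
Call $x_C$ \emph{good} for $\tr ABC$ if it splits some $(A',B')$ with $A\subseteq A'$ and $B\subseteq B'$. By Lemma~\ref{lem:blocks} and positivity, $A\cip B\cd C$ if and only if $\mu_C$-almost every $x_C$ is good for $\tr ABC$.

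Independently for each $v$, draw an i.i.d.\ sequence $\xi_{v,1},\xi_{v,2},\dots$ from a probability measure equivalent to $\mu_v$. A \emph{grid point} is a point whose coordinates are taken from these sequences. There are countably many grid points, and the sequences indexed by $C$ are independent of the others. Hence, almost surely, the following hold for all triples and all partitions.
\begin{enumerate}[(a)]
\item If $A\cip B\cd C$, then every grid point $x_C$ is good for $\tr ABC$. Otherwise some grid point is not.
\item If a grid point $x_C$ splits $(A',B')$, then \eqref{eq:cross} vanishes at all grid points $y,z$, because no grid point falls in the exceptional null set of the additive representation.
\item If a grid point $x_C$ does not split $(A',B')$, then \eqref{eq:cross} is non-zero at some grid points $y,z$, because the i.i.d.\ pairs $\big((\xi_{v,2k-1})_{v\notin C},(\xi_{v,2k})_{v\notin C}\big)$ hit any given set of positive measure.
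\end{enumerate}
Fix such an outcome. For each triple outside $\cJ(P)$ choose a grid point that is not good, and points $y,z$ as in (c) for each relevant partition. Let $Q$ be proportional to $f$ on a finite product subgrid that accommodates all these choices. Then $Q$ is strictly positive and $\mtp$. The criterion of the first paragraph, applied to $Q$, gives $\cJ(Q)=\cJ(P)$.
\end{proof}

Let now $P$ be strictly positive and $\mtp$ with finite state spaces, and let $h=\log f$. A \emph{difference operator} $\delta_v$ sends a function to the difference of its values at two fixed states of $x_v$. We write $\delta_K$ for a product of such operators, one for each $v\in K$. Call $K$ an \emph{interaction} of $P$ if $\delta_Kh\not\equiv0$ for some choice of states.

Non-empty subsets of interactions are interactions, and the two-element interactions are the edges of $G(P)$. So every interaction is complete in $G(P)$. Applying one more difference operator shows that
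\begin{equation}\label{eq:depends}
\text{if $\delta_Kh$ depends on $x_w$, then $w\notin K$ and $K\cup w$ is an interaction.}
\end{equation}
Since every context has positive probability, we also have $\cW(P^{x_C})\subseteq\cW(P)$, and the interactions of $P^{x_C}$ are interactions of $P$.

\begin{lem}\label{lem:chain}
Let $W=K_1\cup\dots\cup K_r$, where $|W|\ge2$ and consecutive sets $K_i$ intersect. Suppose that there are differences $\delta_{K_i}h\not\equiv0$ that depend on pairwise disjoint sets of variables. Then there is a context $x_{V\setminus W}$ in which every $K_i$ is an interaction, and $W\in\cW(P)$.
\end{lem}

\begin{proof}
By disjointness there is a point $x$ at which all $r$ differences are non-zero. Each $K_i$ is then an interaction of $P^{x_{V\setminus W}}$. The concentration graph of this distribution is therefore connected, and by Proposition~\ref{prop:family} there is a single block.
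\end{proof}

\subsection{Graphs that force faithfulness}

Under strict positivity, the obstruction in Example~\ref{ex:binary} is essentially the only one: a single variable controls two edges of an induced path.

\begin{thm}\label{thm:posfaith}
For a graph $G=(V,E)$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every strictly positive $\mtp$ distribution $P$ with $G(P)=G$ is faithful.
\item Every strictly positive binary $\mtp$ distribution $P$ with $G(P)=G$ is faithful.
\item No vertex forms triangles with two different edges of the same induced path.
\item If two distinct cliques $K,K'$, each with at least three vertices, share a vertex $c$, then $K\setminus c$ and $K'\setminus c$ lie in different components of $G-c$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii).

\emph{(ii) implies (iii).} Suppose that $c$ forms triangles with different edges $ab$ and $a'b'$ of an induced path with vertex set $W$. Then $c\notin W$. Define $P$ on $\{0,1\}^V$ by
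\[
h(x)=\text{const}+x_ax_bx_c+(1-x_{a'})(1-x_{b'})(1-x_c)+\sum_{uv\in E\setminus\{ab,a'b'\}}x_ux_v .
\]
Every term has non-negative mixed second differences, so $P$ is $\mtp$ and no cancellation occurs. Hence $G(P)=G$. The edge $ab$ is inactive when $x_c=0$, and $a'b'$ is inactive when $x_c=1$. In every context $x_{V\setminus W}$ the concentration graph is thus the path with an edge removed, and the ends of the path are independent. So $P$ is not faithful.

\emph{(iii) implies (i).} By Lemma~\ref{lem:grid} we may assume that the state spaces are finite. Let $e_1,\dots,e_r$ be the edges of an induced path, and choose $\delta_{e_i}h\not\equiv0$. By \eqref{eq:depends}, this function depends only on vertices that form a triangle with $e_i$. By (iii) these sets of vertices are pairwise disjoint. Lemma~\ref{lem:chain} and Proposition~\ref{prop:criterion}(i) show that $P$ is faithful.

\emph{(iv) implies (iii).} If $c$ forms triangles with two different edges of an induced path, extend the triangles to cliques $K$ and $K'$. They are distinct because the path is induced, and the path joins $K\setminus c$ to $K'\setminus c$ in $G-c$.

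\emph{(iii) implies (iv).} First, each edge lies in only one clique. For if $cw$ lay in two, there would be non-adjacent vertices $a,b$ adjacent to both $c$ and $w$, and the path $a,w,b$ would violate (iii).

Now suppose that $K,K',c$ violate (iv). Then $K\cap K'=\{c\}$. Let $w_1,\dots,w_r$ be a shortest path in $G-c$ from $K\setminus c$ to $K'\setminus c$, so that $r\ge2$ and $w_2\notin K$. If $r=2$, the triangle $c,w_1,w_2$ would lie in the unique clique $K$ containing $cw_1$. Hence $r\ge3$. Choose $w_0\in K\setminus\{c,w_1\}$ and $w_{r+1}\in K'\setminus\{c,w_r\}$. By minimality, the only possible chords of the path $w_0,\dots,w_{r+1}$ are $w_0w_2$ and $w_{r-1}w_{r+1}$. The first would put $w_2$ in the unique clique $K$ containing $w_0w_1$, and the second is excluded in the same way. So the path is induced, and $c$ forms triangles with its first and last edges, contrary to (iii).
\end{proof}

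Condition (iv) holds for all triangle-free graphs, such as trees and rectangular grids. It also holds for the decomposable graphs in which any two cliques share at most one vertex. It fails as soon as two cliques share an edge.

\subsection{Intersections of graph models}

For the remaining graphs, we show that faithfulness survives in a weaker form, in which several graphs take the place of one. This does not follow just by listing the concentration graphs of the various contexts, because the edges of a path need not be active together. In Example~\ref{ex:binary}, both $1\cip2\cd3$ and $1\cip2\cd4$ hold, and the dependence between $1$ and $2$ has to be carried by a path such as $1,3,4,2$, which is not induced. The next lemma finds such a path in general.

\begin{lem}\label{lem:path}
Let $P$ be a strictly positive $\mtp$ distribution with finite state spaces, and let $u\dep v\cd C$. Then there is a sequence of distinct elements of $V\setminus C$, starting at $u$ and ending at $v$, such that every segment with at least two elements belongs to $\cW(P)$.
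\end{lem}

\begin{proof}
Passing to a context $x_C$ in which $X_u$ and $X_v$ are dependent, we may assume that $C=\varnothing$. By \eqref{eq:markov}, $u$ and $v$ are at a finite distance $m$ in $G=G(P)$.

Call a sequence of non-empty sets $S_0=\{u\},S_1,\dots,S_m=\{v\}$ a \emph{ladder} if each $K_i=S_{i-1}\cup S_i$ is an interaction. A shortest path gives a ladder. In any ladder, a vertex of $S_i$ is within distance $i$ of $u$ and within distance $m-i$ of $v$, so its distance from $u$ is exactly $i$. In particular the $S_i$ are disjoint. Fix a ladder for which $S=\bigcup_iS_i$ is as large as possible, and choose differences $\delta_{K_i}h\not\equiv0$.

These differences depend on disjoint sets of variables. Indeed, suppose that $\delta_{K_i}h$ and $\delta_{K_j}h$, with $i<j$, both depend on $x_w$. By \eqref{eq:depends}, $w\notin K_i\cup K_j$, and both $K_i\cup w$ and $K_j\cup w$ are interactions. So $w$ has neighbours at distances $i-1$ and $j$ from $u$, which forces $j=i+1$. But then adding $w$ to $S_i$ gives a larger ladder. By Lemma~\ref{lem:chain}, there is therefore a context $x_{V\setminus S}$ such that every $K_i$ is an interaction of $P'=P^{x_{V\setminus S}}$. Let $h'$ be the log-density of $P'$.

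List the elements of $S_0$, then those of $S_1$, and so on, in any order within each set. Let $W$ be a segment of this list with $|W|\ge2$, beginning in $S_i$ and ending in $S_j$. If $i=j$, then $W$ is an interaction, and $W\in\cW(P)$ by Lemma~\ref{lem:chain} with $r=1$.

Let $i<j$. For $l=i+1,\dots,j$, the set $W\cap K_l$ is an interaction of $P'$ that meets both $S_{l-1}$ and $S_l$. Choose $\delta_{W\cap K_l}h'\not\equiv0$. If this function depends on $x_w$, where $w\in S$, then by \eqref{eq:depends} the vertex $w$ lies outside $W\cap K_l$ and has neighbours in $S_{l-1}$ and in $S_l$. Its distance from $u$ is then $l-1$ or $l$, so $w\in K_l\setminus W$. The sets $K_l\setminus W$, for $l=i+1,\dots,j$, are pairwise disjoint, because $S_l\subseteq W$ for $i<l<j$. For the same reason consecutive sets $W\cap K_l$ intersect, and their union is $W$. Lemma~\ref{lem:chain} gives $W\in\cW(P')\subseteq\cW(P)$.
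\end{proof}

For a model $\cJ$ over $U$ and an element $c\notin U$, let $\cJ^{+}$ be the model over $U\cup c$ that consists of the trivial triples and of the triples $\tr AB{C\cup c}$ with $\tr ABC\in\cJ$. Thus $\cJ$ is recovered from $\cJ^+$ by conditioning on $c$.

\begin{thm}\label{thm:intersect}
\leavevmode
\begin{enumerate}[(i)]
\item If $P$ is a strictly positive $\mtp$ distribution, then $\cJ(P)=\cJ(G_1)\cap\dots\cap\cJ(G_m)$ for some graphs $G_1,\dots,G_m$ on $V$.
\item A model $\cJ$ is an intersection of graph models if and only if $\cJ^+$ is the model of a strictly positive $\mtp$ distribution.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemma~\ref{lem:grid} we may assume that the state spaces are finite. For each $\tr uvC\notin\cJ(P)$, let $L$ be the graph on $V$ whose edges join consecutive terms of the sequence in Lemma~\ref{lem:path}. Its connected sets of size at least two belong to $\cW(P)$, so $\cJ(P)\subseteq\cJ(L)$. On the other hand, $\tr uvC\notin\cJ(L)$. If $\tr ABC\notin\cJ(P)$, then $\tr uvC\notin\cJ(P)$ for some $u\in A$ and $v\in B$. Hence $\cJ(P)$ is the intersection of these models $\cJ(L)$. If there are none, take the graph without edges.

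(ii) If $\cJ^+=\bigcap_t\cJ(G_t)$, then $\cJ=\bigcap_t\cJ(G_t-c)$. Together with (i) this proves one direction. Conversely, let $\cJ=\bigcap_{t=1}^m\cJ(G_t)$ for graphs $G_t=(U,E_t)$. Repeating a graph if necessary, assume that $m\ge2$. Let $x_v\in\{0,1\}$ for $v\in U$, let $x_c=t\in\{1,\dots,m\}$, and put
\[
h(x_U,t)=\text{const}+\sum_{uv\in E_t}x_ux_v+|U|\,t\sum_{v\in U}x_v .
\]
The mixed second differences within $U$ are non-negative. Those in $x_v$ and consecutive values of $t$ are at least $|U|-(|U|-1)=1$. So the distribution $P$ is $\mtp$, and each pair $cv$ is active everywhere. Hence every set of size at least two that contains $c$ belongs to $\cW(P)$. For $W\subseteq U$, the concentration graph in a context $x_{V\setminus W}$ with $x_c=t$ is the subgraph of $G_t$ induced by $W$. So a set $W\subseteq U$ with $|W|\ge2$ belongs to $\cW(P)$ exactly when it is connected in some $G_t$. Proposition~\ref{prop:family} gives $\cJ(P)=\cJ^+$.
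\end{proof}

As a consequence, inferences with a single conclusion can be drawn as though faithfulness held.

\begin{cor}\label{cor:horn}
Let $\sigma_1,\dots,\sigma_r,\tau$ be triples over $V$. The implication ``$\sigma_1,\dots,\sigma_r\in\cJ$ implies $\tau\in\cJ$'' holds for the models of all strictly positive $\mtp$ distributions if and only if it holds for the models of all graphs.
\end{cor}

\begin{proof}
Such implications are preserved under intersection of models, so Theorem~\ref{thm:intersect}(i) gives one direction. For the other, every $\cJ(G)$ is the model of a ferromagnetic Ising distribution on $G$, by Corollary~\ref{cor:analytic}.
\end{proof}

\subsection{Absence of a finite axiomatization}

Each instance of one of the properties (S1)--(S10) refers to at most four triples. Any finite list of axioms of this kind, with or without disjunctions, has some bound $k$ on the number of triples per instance. The following theorem shows that no such list characterizes the strictly positive $\mtp$ models. It is an analogue of the theorem of Studen\'y~\cite{Stu} for general discrete distributions.

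\begin{thm}\label{thm:nofinite}
For every $k\ge1$ there is an independence model that is not induced by any strictly positive $\mtp$ distribution, but agrees on any $k$ given triples with some model that is.
\end{thm}

\begin{proof}
Let $n=4^k+1$, and let $U$ be the disjoint union of sets $K$ and $I$ with $|K|=n$ and $|I|=n+2$. Fix distinct $u,v\in I$. Let $H$ be the graph whose edges are all pairs meeting $K$. Obtain $H_u$ and $H_v$ from $H$ by deleting the edges at $u$ and at $v$, respectively. Put $\cJ_0=\cJ(H_u)\cap\cJ(H_v)$. Its only non-trivial triples with empty conditioning set are $\tr uv\varnothing$ and $\tr vu\varnothing$. Let $\cJ_1$ be $\cJ_0$ with these two removed. We show that $\cJ_1^+$ has the stated properties.

Suppose that $\cJ_1$ is an intersection of graph models. Then some graph $G$ with $\cJ(G)\supseteq\cJ_1$ contains a path from $u$ to $v$. Since $\tr uvw\in\cJ_1$ for every other $w$, this path visits all of $U$. Since $\tr abK\in\cJ_1$ for all distinct $a,b\in I$, no two elements of $I$ are consecutive on it. This requires $n+1$ vertices outside $I$, and there are only $n$. By Theorem~\ref{thm:intersect}(ii), $\cJ_1^+$ is not the model of a strictly positive $\mtp$ distribution.

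Now let $k$ triples over $U\cup c$ be given. All models of the form $\cJ^+$ agree on the triples whose conditioning set omits $c$. By Theorem~\ref{thm:intersect}(ii), it is therefore enough to find an intersection of graph models that agrees with $\cJ_1$ on at most $k$ given triples over $U$.

A triple $\tr ABC$ puts each element in one of four positions: in $A$, in $B$, in $C$, or in none of them. As $n>4^k$, there are distinct $a,b\in I\setminus\{u,v\}$ that have the same position in every given triple. Order $I$ so that $u$ is first, $v$ is last, and $a,b$ are consecutive. Insert one element of $K$ into each of the $n$ gaps other than the one between $a$ and $b$. This defines a path $L$ through all of $U$. Put $\cJ_2=\cJ_0\cap\cJ(L)$, so that $\cJ_2\subseteq\cJ_1$.

Suppose that a given triple $\tr ABC$ lies in $\cJ_1$ but not in $\cJ_2$. Then some segment $W$ of $L$ links it. We have $W\ne U$, since $\cJ_1$ has no non-trivial triple with $C=\varnothing$. So $W$ omits $u$ or $v$. If $W$ meets $K$, it is therefore connected in $H_u$ or in $H_v$, contradicting $\tr ABC\in\cJ_0$. Otherwise $W=\{a,b\}$, so one of $a,b$ lies in $A$ and the other in $B$, contradicting their choice. Hence $\cJ_2$ agrees with $\cJ_1$ on the given triples.
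\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that conditional independence under total positivity is governed by a family of sets, which need not come from a graph. The models that occur are described by finitely many axioms, and adding (S5) to these describes the $\mtp$ graphoids. The conclusions of \cite{F} that rest on upward-stability or on the block decomposition are unaffected. Arguments that use singleton-transitivity or faithfulness need a further hypothesis, such as one of those in Proposition~\ref{prop:criterion}, Corollary~\ref{cor:analytic} or Theorem~\ref{thm:posfaith}.

By Proposition~\ref{prop:criterion}(ii), an unfaithful positive $\mtp$ table has some conditional odds ratio equal to one along an edge of its graph. Such tables are exceptional in the parameter space, but they are relevant to estimation, because maximum likelihood estimates under the $\mtp$ constraint generally satisfy context-specific independences~\cite{LUZ}.

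For strictly positive distributions we have characterized the models only up to conditioning on one variable. We have not given a description without the auxiliary variable, and by Theorem~\ref{thm:nofinite} it could not take the form of finitely many axioms. Also, the constructions in Theorems~\ref{thm:main} and~\ref{thm:intersect} use variables with many states, and we do not know which models arise from binary $\mtp$ distributions.

\end{document}
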